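# Short proofs of the spectral theorems for almost minimal substitution systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eichinger and Gohlke determined the basic spectral properties of Schrödinger operators generated by a family of non-primitive binary substitutions. We give short proofs of their four main theorems and of their classification of strongly palindromic sequences. The combinatorics rests on one block decomposition and on divisibility by the number of blocks. Absolutely continuous spectrum is excluded by a direct argument with bounded analytic functions. Eigenvalues come from an exact matrix identity, and they occur for every coupling of modulus larger than one.

## 1. Introduction

We consider the operators
$$
(H_w\psi)_n=\psi_{n-1}+\psi_{n+1}+V(w_n)\psi_n
$$
on $\ell^2(\mathbb Z)$, where $w\in\{a,b\}^{\mathbb Z}$ and $V(a)\neq V(b)$ are real. The sequence $w$ ranges over the subshift $\mathbb X$ of the substitution
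$$
\varrho\colon\quad a\mapsto a^p,\qquad b\mapsto ba^{k_1}ba^{k_2}\cdots ba^{k_r}. \tag{1.1}
$$
Here $p\geq1$, $r\geq2$, and the integers $k_i\geq0$ are not all zero. **Throughout, we assume $p>1$ or $k_r>0$.**

Under this assumption $\varrho$ is almost primitive in the sense of Yuasa [Y]. The subshift is not minimal, and its natural ergodic measure $\nu$ may be infinite. The remaining case $p=1$, $k_r=0$ is minimal and is covered by [DL].

The following four theorems are due to Eichinger and Gohlke [EG, Thms. 1.1–1.4], apart from two additions pointed out below. Let $\mathbb X^{\rm ep}$ be the set of points of $\mathbb X$ that are eventually periodic in at least one direction.

**Theorem 1.1.**

1. All operators $H_w$ with $w\in\mathbb X\setminus\{a^{\mathbb Z}\}$ have the same compact spectrum $\Sigma$.
2. The interval $V(a)+[-2,2]$ is a proper subset of $\Sigma$.
3. The set $\mathbb X^{\rm ep}$ is countably infinite. We have $\sigma_{\rm ac}(H_w)=V(a)+[-2,2]$ for $w\in\mathbb X^{\rm ep}$, and $\sigma_{\rm ac}(H_w)=\varnothing$ for all other $w\in\mathbb X$.

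Eigenvalues can occur on a dense set of sequences. In [EG] this is shown for another substitution, at two numerically determined couplings. The range of couplings below is the first addition.

**Theorem 1.2.** Let $\varrho\colon a\mapsto a,\ b\mapsto(bab)^4a$, and let $|V(b)-V(a)|>1$. There is a point $\overline w\in\mathbb X^{\rm ep}\setminus\{a^{\mathbb Z}\}$ with dense orbit such that, for every $w$ in this orbit, $H_w$ has an exponentially decaying eigenvector. For $\nu$-almost every $w$, the operator $H_w$ has no eigenvalues.

For $B>1$, a sequence is *$B$-strongly palindromic* if it contains palindromes of lengths $\ell_j$, centered at positions $c_j\to+\infty$, with $B^{c_j}/\ell_j\to0$. As in [EG], we say that $\varrho$ has *type $0$* if $k_r=0$ and $k_d=0$ for some $d<r$. Put
$$
B_*=\begin{cases}
\infty&\text{if $k_1\cdots k_{r-1}$ is a palindrome, and $r$ is odd or $\varrho$ has type $0$,}\\
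r^{2/k_r}&\text{if $k_1\cdots k_{r-1}$ is a palindrome, $r$ is even and $p=1$,}\\
1&\text{otherwise.}
\end{cases}
$$
The first part of the next theorem is the classification that occupies much of [EG, Sec. 4]. The $G_\delta$ assertion in that part is the second addition.

**Theorem 1.3.**

1. If $1<B<B_*$, the $B$-strongly palindromic sequences form an uncountable dense $G_\delta$ subset of $\mathbb X$. If $B>1$ and $B\geq B_*$, the only such sequence is $a^{\mathbb Z}$.
2. Suppose $B_*>1$. For all $w$ in a dense $G_\delta$ subset of $\mathbb X$, the operator $H_w$ has no eigenvalues in
$$
\Sigma'=\{E\in\Sigma:\ |E-V(a)|<\theta,\ |E-V(b)|<\theta\},\qquad \theta=B_*^{1/2}-B_*^{-1/2}.
$$
If $B_*=\infty$, we read $\theta=\infty$, so that $\Sigma'=\Sigma$. If $B_*<\infty$, both $\Sigma'=\Sigma$ and $\Sigma'=\varnothing$ occur.

Repetitions exclude eigenvalues almost surely.

**Theorem 1.4.** Consider the condition

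$(\ast)$ some point of $\mathbb X$ contains $bvbvbvb$ for a nonempty word $v$.

If $(\ast)$ holds, then $H_w$ has no eigenvalues for $\nu$-almost every $w$. Condition $(\ast)$ can be decided by a finite algorithm.

The proofs in [EG] pass through a substitution on a compactified infinite alphabet, generalized Toeplitz sequences, an odometer and an induced system. They also invoke the theorems of Remling [R1], Killip–Simon [KS] and Simon [S]. None of this is needed here. Apart from textbook analysis, we quote only Yuasa's description of $\nu$. The main simplifications are these.

- A long palindrome forces an index to be divisible by a high power of $r$. This one observation gives all the obstructions in Theorem 1.3. Baire's theorem gives all the existence statements.
- The case of Remling's theorem that we need has a short direct proof (Lemma 4.1).
- At a suitable energy, the word $bab$ undoes the transfer matrix of $a$, up to a sign. This reduces the construction of an eigenvector to counting letters.

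Several ingredients come from earlier work. The blocks and gaps of Section 3 appear in [EG] in terms of return words. So do the ideas of locating positions by large gaps and of dividing periods by $r$. We treat the blocks as the generating words of a rank-one subshift; compare [GZ]. The analytic arguments are credited where they occur.

Section 2 fixes notation. Section 3 contains the combinatorics, and Section 4 the spectral theory. Section 5 records some remaining questions.

## 2. Preliminaries

### 2.1. Words and subshifts

We write $|u|$ for the length of a word $u$, and $|u|_v$ for the number of occurrences of $v$ in $u$. The notation $v\triangleleft u$ means that $v$ is a subword of $u$. A word occupying the positions $i,\dots,j$ is *centered* at $(i+j)/2$. A dot in a two-sided sequence precedes position $0$.

The subshift $\mathbb X$ consists of the sequences in $\{a,b\}^{\mathbb Z}$ whose finite subwords all occur in words of the form $\varrho^n(a)$ or $\varrho^n(b)$. Let $[u]$ be the set of $w\in\mathbb X$ in which $u$ begins at position $0$.

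By [Y, Prop. 5.4, Thm. 5.6], there is, up to scaling, a unique non-atomic shift-invariant measure $\nu$ that is finite on clopen sets avoiding $a^{\mathbb Z}$. It is ergodic, and it can be normalized so that
$$
\nu([u])=\lim_{N\to\infty}r^{-N}|\varrho^N(b)|_u . \tag{2.1}
$$
In particular, $\nu([b])=1$.

### 2.2. Transfer matrices and standard facts

For $E\in\mathbb R$ and a letter $\alpha$, put
$$
T_E(\alpha)=\begin{pmatrix}E-V(\alpha)&-1\\1&0\end{pmatrix},\qquad T_E(u_1\cdots u_n)=T_E(u_n)\cdots T_E(u_1).
$$
With $\Psi_n=(\psi_n,\psi_{n-1})^{T}$, the equation $H_w\psi=E\psi$ at site $n$ reads $\Psi_{n+1}=T_E(w_n)\Psi_n$. These matrices have determinant one, so each has the same norm as its inverse.

We use the following textbook facts; see [T] and [Ga]. The upper half-plane is denoted by $\mathbb C_+$.

**(F1)** Self-adjoint perturbations of finite rank preserve the absolutely continuous spectrum. The half-line operator with zero potential has absolutely continuous spectrum $[-2,2]$.

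**(F2)** Let $H$ be a Schrödinger operator on $\ell^2(\mathbb N)$ with bounded real potential $(V_n)$. Let $H_n$ be its restriction to $\{n,n+1,\dots\}$, and put $m_n(z)=\langle\delta_n,(H_n-z)^{-1}\delta_n\rangle$. Then $m_n\colon\mathbb C_+\to\mathbb C_+$ is holomorphic, $|m_n(z)|\leq1/\operatorname{Im}z$, and
$$
m_{n+1}=V_n-z-1/m_n. \tag{2.2}
$$
The operator $H$ has no absolutely continuous spectrum if the set
$$Z=\{E\in\mathbb R:\ m_1(E+i0)\text{ exists and lies in }\mathbb C_+\}$$
has Lebesgue measure zero.

**(F3)** A bounded harmonic function on $\mathbb C_+$ has boundary values almost everywhere. They form the unique element of $L^\infty(\mathbb R)$ whose Poisson integral is that function. If the function is holomorphic and not identically zero, its boundary values are nonzero almost everywhere.

## 3. Structural properties

### 3.1. Blocks and gaps

Let $f(k)=pk+k_r$, and define
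$$
W_0=b,\qquad W_{n+1}=W_n\,a^{f^n(k_1)}\,W_n\cdots W_n\,a^{f^n(k_{r-1})}\,W_n . \tag{3.1}
$$
The block $W_n$ begins and ends with $b$, and it contains $r^n$ letters $b$. It is both a prefix and a suffix of $W_{n+1}$. Since $\varrho(ba^k)=ba^{k_1}\cdots ba^{k_{r-1}}ba^{f(k)}$, induction gives
$$\varrho^n(ba^k)=W_na^{f^n(k)}.$$

Let $W=ba^{x_1}ba^{x_2}\cdots$ be the right-infinite word that has every $W_n$ as a prefix. We call the numbers $x_i$ its *gaps*. As $W=\lim\varrho^n(b)$ is fixed by $\varrho$, we have
$$
W=W_n\,a^{f^n(x_1)}\,W_n\,a^{f^n(x_2)}\cdots\qquad\text{for every }n. \tag{3.2}
$$
Reading off the gaps gives
$$
x_{r^nj}=f^n(x_j),\qquad x_i=f^n(k_d)\ \text{ if } i\equiv dr^n \!\!\pmod{r^{n+1}},\ 1\leq d<r. \tag{3.3}
$$

Let $\kappa$ be the largest and $k_{\min}$ the smallest of $k_1,\dots,k_{r-1}$. Either $k_r>0$, or else $p>1$ and $\kappa>0$. In both cases $f(\kappa)>\kappa$, so $f^n(\kappa)$ increases strictly to infinity. Hence (3.3) yields, for $n\geq1$:

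**(M)** If $r^n\nmid i$, then $x_i<f^n(\kappa)$. Among any $r^{n+1}$ consecutive indices there is a multiple $i$ of $r^n$ with $x_i=f^n(\kappa)$.

The gaps are unbounded, so $\mathbb X$ consists of the sequences whose finite subwords all occur in $W$. Let $W^-$ be the left-infinite word that has every $W_n$ as a suffix. Since $W_na^{f^n(\kappa)}W_n\triangleleft W$, the sequences $a^{\mathbb Z}$, $a^\infty.W$ and $W^-.a^\infty$ belong to $\mathbb X$.

**Lemma 3.1.** Let $w\in\mathbb X\setminus\{a^{\mathbb Z}\}$.

1. The sequences $w$ and $W$ have the same finite subwords. In particular, $w$ has a dense orbit.
2. A half-line on which $w$ has infinitely many letters $b$ contains $ba^kb$ for arbitrarily large $k$.
3. The set $\mathbb X^{\rm ep}$ consists of $a^{\mathbb Z}$ and the orbits of $a^\infty.W$ and $W^-.a^\infty$.

*Proof.* By (3.2), every $b$ in $W$ lies in a copy of $W_n$. This property depends only on a window of radius $|W_n|$, so it holds in $w$ as well. As $n$ is arbitrary, (1) and (2) follow.

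By (2), an eventually periodic half of $w$ has only finitely many letters $b$. If $w$ has a leftmost $b$, then the copy of $W_n$ containing it must begin there, for every $n$. Thus $w$ is a shift of $a^\infty.W$. The case of a rightmost $b$ is symmetric. ∎

### 3.2. Palindromes

For a palindrome $P$, let $\gamma(P)$ be the length of the maximal run of letters $a$ at its center. Put $\gamma(P)=0$ if there is no such run.

**Lemma 3.2.** Let $P\triangleleft W$ be a palindrome with $r^{m-1}\leq|P|_b<r^m$.

1. We have $|P|\leq\gamma(P)+3|W_m|$.
2. If $m\geq4$, then $k_1\cdots k_{r-1}$ is a palindrome.
3. If $m\geq4$ and $r$ is even, then $\gamma(P)\geq f^{m-4}(k_{\min})$.

*Proof.* The word $P$ contains no copy of $W_m$. By (3.2), it therefore lies in a word $W_ma^sW_m$. Suppose $|P|>3|W_m|$. Then the part of $a^s$ inside $P$ has length at least $|P|-2|W_m|>|W_m|$. It is longer than every other run in $P$, so it is the central run. This proves (1).

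Now let $m\geq4$. The gaps between consecutive letters $b$ of $P$ are the $x_i$ with $i$ in an interval $I$, and $|I|\geq r^{m-1}-1\geq r^{m-2}$. With $t=\min I+\max I$, symmetry gives $x_i=x_{t-i}$ on $I$.

By (M), some $i\in I$ is divisible by $r^{m-3}$ and satisfies $x_i=f^{m-3}(\kappa)$. Then $x_{t-i}=f^{m-3}(\kappa)$, so by (M) the index $t-i$ is also divisible by $r^{m-3}$. Hence
$$
r^{m-3}\mid t .
$$
In particular $r\mid t$. Since $I$ meets every residue class modulo $r$, the identity $x_i=x_{t-i}$ gives $k_d=k_{r-d}$ for $1\leq d<r$. This proves (2).

If $r$ is even, then $t/2$ is an integer divisible by $r^{m-4}$. So $\gamma(P)=x_{t/2}\geq f^{m-4}(k_{\min})$ by (3.3). ∎

*Proof of Theorem 1.3(1).* The point $a^{\mathbb Z}$ is $B$-strongly palindromic for every $B>1$.

*Necessity.* Let $w\in\mathbb X$ be $B$-strongly palindromic, with palindromes $P_j$, and suppose $w_e=b$ for some $e$. We show that $B<B_*$.

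For large $j$, the palindrome $P_j$ covers the position $e<c_j$. Hence $\gamma(P_j)\leq2(c_j-e)$. Define $m_j$ by $r^{m_j-1}\leq|P_j|_b<r^{m_j}$. By Lemma 3.2(1),
$$3|W_{m_j}|\geq\ell_j-2(c_j-e).$$
Therefore $|W_{m_j}|B^{-c_j}\to\infty$, and consequently
$$
m_j\to\infty,\qquad |W_{m_j}|\,B^{-\gamma(P_j)/2}\to\infty .
$$
By Lemma 3.2(2), the word $k_1\cdots k_{r-1}$ is a palindrome. If $r$ is odd or $\varrho$ has type $0$, then $B_*=\infty$ and we are done. Otherwise Lemma 3.2(3) shows that
$$
|W_m|\,B^{-f^{m-4}(k_{\min})/2}\quad\text{is unbounded in }m. \tag{3.4}
$$

Suppose $p>1$. Since $\varrho$ does not have type $0$, we have $f(k_{\min})\geq1$, and so $f^{m-4}(k_{\min})\geq p^{m-5}$ for $m\geq5$. But $|W_m|\leq|\varrho^m(b)|$ grows at most exponentially. This contradicts (3.4).

Hence $p=1$, and $f^m(k)=k+mk_r$. Now (3.1) gives $|W_{m+1}|=r|W_m|+O(m)$, so $|W_m|=O(r^m)$. Thus (3.4) forces $B^{k_r/2}<r$, which is $B<B_*$.

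*Sufficiency.* Let $1<B<B_*$. Then $k_1\cdots k_{r-1}$ is a palindrome, and by (3.1) so is every $W_n$.

Let $U_N$ be the set of $w\in\mathbb X$ that contain a palindrome with some center $c>N$ and length greater than $NB^c$. These sets are open, and their intersection is the set of $B$-strongly palindromic sequences. We show that each $U_N$ is dense.

Let $O\subset\mathbb X$ be open and nonempty. Every subword of $W$ lies in a block. So there are $n$ and $e$ such that $O$ contains all points in which $W_n$ begins at position $e$. Enlarging $n$, we may assume that $e+(|W_n|-1)/2>N$. Fix $n$ and $e$, and let $m>n$.

- If $r$ is odd, the palindrome $W_m$ has a copy of $W_n$ at its center. Shift $a^\infty.W$ so that this copy begins at $e$. The center is then $c=e+(|W_n|-1)/2$.
- If $r$ is even, take the palindrome $W_ma^sW_m\triangleleft W$, where $s=f^m(k_{\min})$. Its first block ends in a copy of $W_n$. Shift $a^\infty.W$ so that this copy begins at $e$. The center is then $c=e+|W_n|+(s-1)/2$. Here either $\varrho$ has type $0$ and $s=0$, or $p=1$ and $s=k_{\min}+mk_r$.

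In each case we obtain a point of $O$ containing a palindrome of length at least $r^m$. Its center satisfies $c>N$ and $B^c=o(r^m)$ as $m\to\infty$. For large $m$, this point lies in $U_N$.

By Baire's theorem, $\bigcap_NU_N$ is a dense $G_\delta$ set. Every subword of $W$ recurs, so each nonempty open set contains infinitely many shifts of $a^\infty.W$. Thus $\mathbb X$ has no isolated points, and a dense $G_\delta$ subset is uncountable. ∎

### 3.3. Repetition properties

The next statement provides the algorithm of Theorem 1.4.

**Proposition 3.3.** Condition $(\ast)$ holds if and only if the finite word $W_{\kappa+3}$ contains $u^3b$ for some word $u$ beginning with $b$.

*Proof.* If $b^4\triangleleft W$, then also $\varrho(b)^3b\triangleleft W$. So $(\ast)$ says exactly that $W$ contains some word $u^3b$ with $u$ beginning with $b$. Such words correspond to cubes $yyy$ in the gap sequence $(x_i)$.

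Suppose there is such a cube, and choose one with $q=|y|$ minimal. Let $J$ be the interval of $3q$ indices that it occupies. If $r\mid q$, the entries at the multiples of $r$ in $J$ form a cube of period $q/r$. Since $x_{rj}=f(x_j)$ and $f$ is injective, this gives a shorter cube in $(x_i)$. Hence $r\nmid q$.

Each $i\in J$ has a partner $i\pm q\in J$ with the same gap, and one of these two indices is not divisible by $r$. Thus $x_i\leq\kappa$ on $J$. By (M), we get $|J|<r^2$, so $J$ contains at most one multiple of $r^2$.

By (3.2) and (3.3), the corresponding word $u^3b$ therefore lies either in $W_2$, or in a word $W_2a^{f^n(k_d)}W_2$ with $n\geq2$, $d<r$ and $f^n(k_d)\leq\kappa$. The latter word occurs in $W_{n+1}$. The sequence $n\mapsto f^n(k_d)$ is constant or strictly increasing. In the first case we may take $n=2$, and in the second case $n\leq\kappa$. So $u^3b\triangleleft W_{\kappa+3}$. ∎

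## 4. Spectral results for Schrödinger operators

### 4.1. The spectrum and its absolutely continuous part

The following lemma says that equal pasts cannot have different continuations in the presence of absolutely continuous spectrum. It is a special case of Remling's results [R1]. The hyperbolic comparison in the proof is due to Breimesser and Pearson [BP]; see also [BLY]. We replace their analysis of value distributions by a weak-$*$ limit of bounded harmonic functions. For a related use of weak limits, see [R2].

**Lemma 4.1.** Let $(V_n)_{n\geq1}$ be bounded and real, and let $\varepsilon>0$. Suppose that for every $j$ there are $s_j,t_j>j$ with
$$
V_{s_j-i}=V_{t_j-i}\quad(1\leq i\leq j),\qquad |V_{s_j}-V_{t_j}|\geq\varepsilon .
$$
Then the half-line operator with potential $(V_n)$ has no absolutely continuous spectrum.

*Proof.* We use the notation of (F2) and show that $Z$ is a null set. Let $\phi(u)=(u-i)/(u+i)$, which maps $\mathbb C_+$ onto the unit disc. Put
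$$
F_j=\phi(m_{s_j})-\phi(m_{t_j}).
$$
By Montel's theorem, we may pass to a subsequence along which $F_j$ converges locally uniformly to a bounded holomorphic function $F$.

*Step 1: $F\not\equiv0$.* Take $z=4i/\varepsilon$. The numbers $-1/m_n=z-V_n+m_{n+1}$ lie in a fixed compact subset of $\mathbb C_+$. Since $|m_{n+1}|\leq\varepsilon/4$, their values at $n=s_j$ and $n=t_j$ differ by at least $\varepsilon/2$. As $\phi$ is injective and $\phi(u)=-\phi(-1/u)$, it follows that $F(z)\neq0$.

*Step 2: a comparison sequence.* Fix $\zeta\in\mathbb C_+$. For $\operatorname{Im}z\geq0$, define
$$
g_1(z)=\zeta,\qquad g_{n+1}(z)=V_n-\bar z-1/g_n(z),\qquad G_j=\phi(g_{s_j})-\phi(g_{t_j}).
$$
Each $g_n$ takes values in $\mathbb C_+$, is continuous, and is antiholomorphic on $\mathbb C_+$. Moreover, $\operatorname{Im}g_n(z)\geq\operatorname{Im}z$ for $n\geq2$.

Let $\operatorname{Im}z\geq2$. If $s,t\geq2$ and $V_s=V_t$, then
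$$
|g_{s+1}-g_{t+1}|=|1/g_s-1/g_t|\leq\min\{1,\ \tfrac14|g_s-g_t|\}.
$$
Hence $|g_{s_j}-g_{t_j}|\leq4^{2-j}$ for $j\geq2$, and so $G_j(z)\to0$. By Vitali's theorem, applied to $\overline{G_j}$, we have $G_j\to0$ throughout $\mathbb C_+$.

*Step 3: boundary values.* For $E\in Z$, the sequences $m_n(E+i0)$ and $g_n(E)$ obey the same recursion (2.2). Each step is a real Möbius automorphism of $\mathbb C_+$, so it preserves the pseudohyperbolic distance
$$
\Delta(u,v)=\frac{|u-v|}{|u-\bar v|}=\frac{|\phi(u)-\phi(v)|}{|1-\phi(u)\overline{\phi(v)}|}\ \geq\ \tfrac12|\phi(u)-\phi(v)| .
$$
Consequently,
$$
|F_j(E+i0)-G_j(E)|\leq4\Delta\bigl(m_1(E+i0),\zeta\bigr)\qquad(E\in Z). \tag{4.1}
$$

The harmonic functions $F_j-G_j$ are uniformly bounded and converge pointwise to $F$. So every weak-$*$ accumulation point of their boundary values in $L^\infty(\mathbb R)$ has Poisson integral $F$. By (F3), it equals $F(\cdot+i0)$. The bound (4.1) passes to weak-$*$ limits, and we obtain
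$$
|F(E+i0)|\leq4\Delta\bigl(m_1(E+i0),\zeta\bigr)\qquad\text{for almost every }E\in Z .
$$
The function $F$ does not depend on $\zeta$. Letting $\zeta$ run through a countable dense subset of $\mathbb C_+$, we find that $F(E+i0)=0$ almost everywhere on $Z$. By Step 1 and (F3), the set $Z$ is null. ∎

*Proof of Theorem 1.1.* We may assume $V(a)=0$.

By Weyl's criterion, $E\in\sigma(H_w)$ if and only if $\inf\|(H_w-E)\psi\|=0$, where $\psi$ ranges over finitely supported unit vectors. Hence $\sigma(H_w)\subset\sigma(H_{w'})$ whenever every finite subword of $w$ occurs in $w'$. Lemma 3.1(1) now gives part (1), as well as $[-2,2]=\sigma(H_{a^{\mathbb Z}})\subset\Sigma$.

To see that this inclusion is strict, we use the standard test function $\chi_n=\max\{0,1-|n|/N\}$. If $V(b)>0$ and $w_0=b$, then
$$
\langle\chi,(H_w-2)\chi\rangle=\sum_nV(w_n)\chi_n^2-\sum_n(\chi_{n+1}-\chi_n)^2\geq V(b)-\frac2N .
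$$
This is positive for large $N$, so $\max\Sigma>2$. If $V(b)<0$, the test function $(-1)^n\chi_n$ gives $\min\Sigma<-2$ in the same way. This proves (2).

By (F1), the set $\sigma_{\rm ac}(H_w)$ is the union of the absolutely continuous spectra of the two half-line operators. A half with finitely many letters $b$ contributes $[-2,2]$, again by (F1). A half with infinitely many letters $b$, read away from the origin, contains both $a^jb$ and $a^ja$ for every $j$, by Lemma 3.1(2). By Lemma 4.1 it contributes nothing. Together with Lemma 3.1(3), this proves (3). ∎

### 4.2. Criteria for absence of eigenvalues

Put $B_E=\max\{\|T_E(a)\|,\|T_E(b)\|\}^2$. The next lemma is the reflection argument of Jitomirskaya–Simon [JS] and Hof–Knill–Simon [HKS]. We include the proof because the constant matters.

**Lemma 4.2.** If $w$ is $B$-strongly palindromic and $B\geq B_E$, then $E$ is not an eigenvalue of $H_w$.

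*Proof.* Suppose $\psi$ is a real unit eigenvector for $E$. Take one of the given palindromes, with center $c$ and length $\ell$, far enough along the sequence that it covers $[0,c+1]$. Put
$$u^\pm_n=\psi_n\pm\psi_{2c-n},\qquad U^\pm_n=(u_n^\pm,u_{n-1}^\pm)^T.$$
Both $u^+$ and $u^-$ solve the eigenvalue equation at the sites of the palindrome. So $\omega=\det(U_n^+,U_n^-)$ is constant there. Summing over these sites gives
$$\ell|\omega|\leq\sum_n\|U^+_n\|\|U^-_n\|\leq2\|u^+\|\|u^-\|\leq8.$$

Let $n=\lceil c\rceil$. If $c\notin\mathbb Z$, the vectors $U_n^+$ and $U_n^-$ are multiples of $(1,1)^T$ and $(1,-1)^T$. If $c\in\mathbb Z$, they are multiples of $(2,E-V(w_n))^T$ and $(0,1)^T$. In both cases $\|U_n^+\|\|U_n^-\|\leq C|\omega|$, where $C$ depends only on $E$ and $V$.

Hence one of these two vectors has norm $O(\ell^{-1/2})$. Transporting it to the origin takes at most $c+1$ inverse transfer matrices. So, for one choice of sign,
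$$
\bigl\|(\psi_0,\psi_{-1})\pm(\psi_{2c},\psi_{2c+1})\bigr\|=O\bigl((B^c/\ell)^{1/2}\bigr).
$$
Along the given sequence of palindromes, both the right side and $(\psi_{2c},\psi_{2c+1})$ tend to zero. Thus $\psi_0=\psi_{-1}=0$, so $\psi=0$, a contradiction. ∎

*Proof of Theorem 1.3(2).* Intersect the dense $G_\delta$ sets of part (1) over all rational $B\in(1,B_*)$. The result is again a dense $G_\delta$ set. By Lemma 4.2, none of its points has an eigenvalue $E$ with $B_E<B_*$.

For $T=T_E(\alpha)$, the sum of the squared entries is $\|T\|^2+\|T\|^{-2}=(E-V(\alpha))^2+2$. Therefore $\|T\|-\|T\|^{-1}=|E-V(\alpha)|$, and $\Sigma'=\{E\in\Sigma:B_E<B_*\}$.

Finally, $\Sigma\subset[\min V-2,\max V+2]$. Hence $\Sigma'=\Sigma$ if $|V(b)-V(a)|<\theta-2$, while $\Sigma'=\varnothing$ if $|V(b)-V(a)|\geq2\theta$. Both situations occur for $a\mapsto a$, $b\mapsto b^4a$, where $\theta=15/4$. ∎

The remaining criterion combines Gordon's lemma [Go, DP] with a frequency estimate, as in [D, DL, EG].

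*Proof of Theorem 1.4.* The algorithm is given by Proposition 3.3.

Assume $(\ast)$, so that $u^3b\triangleleft\varrho^k(b)$ for some $k$ and some word $u$ beginning with $b$. Let $q_n=|\varrho^n(u)|$. Let $\mathcal G_n$ be the set of $w\in[b]$ for which $w_{-q_n}\cdots w_{2q_n-1}$ has period $q_n$.

The word $\varrho^n(u)^3\varrho^n(b)\triangleleft\varrho^{n+k}(b)$ has period $q_n$. Its second factor $\varrho^n(u)$ begins with $\varrho^n(b)$. Each of the $r^n$ letters $b$ in this prefix is the origin of a window of the kind that defines $\mathcal G_n$. For $N\geq n+k$, the word $\varrho^N(b)$ contains $r^{N-n-k}$ disjoint copies of $\varrho^{n+k}(b)$. Hence (2.1) gives $\nu(\mathcal G_n)\geq r^{-k}$. Since $\nu([b])$ is finite, the set $\mathcal G=\limsup_n\mathcal G_n$ also has measure at least $r^{-k}$.

Let $w\in\mathcal G_n$, and let $\psi$ solve $H_w\psi=E\psi$. The matrix $M=T_E(w_0\cdots w_{q_n-1})$ satisfies $M^2-(\operatorname{tr}M)M+I=0$. Apply this identity to $\Psi_0$ if $|\operatorname{tr}M|\leq1$, and to $M^{-1}\Psi_0$ otherwise. This gives
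$$
\max\{\|\Psi_{-q_n}\|,\|\Psi_{q_n}\|,\|\Psi_{2q_n}\|\}\geq\tfrac12\|\Psi_0\| .
$$
As $q_n\to\infty$, no point of $\mathcal G$ has an eigenvalue. The same holds on the union of all shifts of $\mathcal G$. This union is invariant and has positive measure, so its complement is null by ergodicity. ∎

### 4.3. Eigenvalues for eventually periodic points

We choose an energy at which the transfer matrices of $a$ and $bab$ commute. Such exceptional energies are familiar from the study of quantum transport; see, for example, [DT]. Here they produce decay in both directions.

*Proof of Theorem 1.2.* The substitution $a\mapsto a$, $b\mapsto(bab)^4a$ has the form (1.1), with $p=1$, $r=8$ and $k_r=1$. It satisfies $(\ast)$ with $v=ab$. So Theorem 1.4 gives the almost sure statement.

Let $\overline w=a^\infty.W$. Its orbit is dense by Lemma 3.1. Shifting the sequence gives a unitarily equivalent operator, so it suffices to treat $\overline w$ itself.

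Since $|V(b)-V(a)|>1$, there is a real $\xi$ with $|\xi|>2$ and $\xi-2/\xi=V(b)-V(a)$. Put $E=V(a)+\xi$, so that $E-V(b)=2/\xi$. Write $A=T_E(a)$ and $M=T_E(b)$. Then
$$\operatorname{tr}(AM)=\xi\cdot\frac2\xi-2=0,$$
and therefore $(AM)^2=-I$. In other words,
$$
T_E(bab)=MAM=-A^{-1}.
$$
It follows that $T_E(\varrho(b))=A^{-3}$. Thus, for every word $u$,
$$
T_E(\varrho(u))=A^{|u|_a-3|u|_b}=A^{-|u|-2D(u)},\qquad D(u):=|u|_b-|u|_a . \tag{4.2}
$$

We claim that $D\geq0$ on all prefixes of $W$. This holds on the prefixes of $\varrho(b)$ by inspection. Every prefix of $\varrho^{n+1}(b)$ has the form $\varrho(u)v$, where $u$ and $v$ are possibly empty prefixes of $\varrho^n(b)$ and $\varrho(b)$, respectively. Since $D(\varrho(u))=3|u|_b-|u|_a\geq D(u)$, the claim follows by induction.

As $|\operatorname{tr}A|>2$, the matrix $A$ has a real eigenvalue $\mu$ with $|\mu|>1$. Let $\Psi_0$ be a corresponding eigenvector, and let $\psi$ be the solution of $H_{\overline w}\psi=E\psi$ with these initial data.

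On the left, $\Psi_{-n}=\mu^{-n}\Psi_0$ for $n\geq0$. On the right, we use $W=\varrho(W)$. For every prefix $u$ of $W$, formula (4.2) and the claim give
$$
\|\Psi_{|\varrho(u)|}\|\leq|\mu|^{-|u|}\|\Psi_0\| .
$$
Consecutive values of $|\varrho(u)|$ differ by at most $|\varrho(b)|=13$. Hence $\|\Psi_n\|=O(|\mu|^{-n/13})$ as $n\to+\infty$. So $\psi$ is an exponentially decaying eigenvector. ∎

## 5. Outlook

When $B_*=1$, Theorem 1.3 shows that strong palindromes cannot be used to exclude eigenvalues. If $(\ast)$ also fails, neither criterion of Section 4.2 applies, and we do not know whether eigenvalues are generically absent. It would also be interesting to decide whether the substitution in Theorem 1.2 produces eigenvalues at small coupling.

## References

[BLY] R. Bessonov, M. Lukić, P. Yuditskii, *Reflectionless canonical systems, I. Arov gauge and right limits*, arXiv:2011.05261.

[BP] S. V. Breimesser, D. B. Pearson, *Asymptotic value distribution for solutions of the Schrödinger equation*, Math. Phys. Anal. Geom. 3 (2000), 385–403.

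[D] D. Damanik, *Singular continuous spectrum for a class of substitution Hamiltonians II*, Lett. Math. Phys. 54 (2000), 25–31.

[DL] D. Damanik, D. Lenz, *Substitution dynamical systems: characterization of linear repetitivity and applications*, J. Math. Anal. Appl. 321 (2006), 766–780.

[DP] F. Delyon, D. Petritis, *Absence of localization in a class of Schrödinger operators with quasiperiodic potential*, Comm. Math. Phys. 103 (1986), 441–444.

[DT] D. Damanik, S. Tcheremchantsev, *Power-law bounds on transfer matrices and quantum dynamics in one dimension*, Comm. Math. Phys. 236 (2003), 513–534.

[EG] B. Eichinger, P. Gohlke, *Spectral properties of Schrödinger operators associated with almost minimal substitution systems*, Ann. Henri Poincaré 22 (2021), 1377–1427. Numbering refers to arXiv:2002.04552.

[Ga] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[Go] A. Ya. Gordon, *The point spectrum of the one-dimensional Schrödinger operator*, Uspekhi Mat. Nauk 31 (1976), no. 4, 257–258.

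[GZ] S. Gao, C. Ziegler, *Topological mixing properties of rank-one subshifts*, arXiv:1806.11005.

[HKS] A. Hof, O. Knill, B. Simon, *Singular continuous spectrum for palindromic Schrödinger operators*, Comm. Math. Phys. 174 (1995), 149–159.

[JS] S. Jitomirskaya, B. Simon, *Operators with singular continuous spectrum: III. Almost periodic Schrödinger operators*, Comm. Math. Phys. 165 (1994), 201–205.

[KS] R. Killip, B. Simon, *Sum rules for Jacobi matrices and their applications to spectral theory*, Ann. of Math. 158 (2003), 253–321.

[R1] C. Remling, *The absolutely continuous spectrum of Jacobi matrices*, Ann. of Math. 174 (2011), 125–171.

[R2] C. Remling, *Generalized reflection coefficients*, arXiv:1406.1481.

[S] B. Simon, *Operators with singular continuous spectrum: I. General operators*, Ann. of Math. 141 (1995), 131–145.

[T] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices*, Amer. Math. Soc., 2000.

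[Y] H. Yuasa, *Invariant measures for the subshifts arising from non-primitive substitutions*, J. Anal. Math. 102 (2007), 143–180.
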